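# Finite-time blow-up for the Calogero–Moser derivative NLS from one Darboux transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Kwon used modulation analysis to show that the Calogero–Moser derivative NLS has chiral Schwartz solutions, of mass arbitrarily close to that of the soliton, which blow up in finite time at the rate $(T-t)^2$. We give a short proof of their theorem. A closed formula adds a collapsing soliton to a regular solution, and the asymptotics follow by dominated convergence. The only result about the equation that we quote is local well-posedness for smooth data. The same formula gives chiral blow-up with a prescribed asymptotic profile and with each of the rates $(T-t)^{2k}$, $k\ge1$.

## 1. Introduction

Let $\Pi$ be the Fourier projection of $L^2(\mathbb R)$ onto $L^2_+=\{f:\operatorname{supp}\hat f\subset[0,\infty)\}$, and let $D_+=-i\partial_x\Pi$. The Calogero–Moser derivative NLS is $iu_t+u_{xx}+2D_+(|u|^2)u=0$, that is,

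$$u_t=iu_{xx}+2u\,\partial_x\Pi(|u|^2).\tag{1}$$

Solutions with values in $L^2_+$ are called *chiral*. Write $\mathcal S_+=\mathcal S(\mathbb R)\cap L^2_+$ and $M(u)=\|u\|_{L^2}^2$. The soliton and its rescalings are

$$\mathcal R(x)=\frac{\sqrt2}{x+i},\qquad \mathcal R_\lambda(x)=\lambda^{-1/2}\mathcal R(x/\lambda)=\frac{\sqrt{2\lambda}}{x+i\lambda},\qquad M(\mathcal R)=2\pi .$$

We prove the following result, which is [10, Theorem 1.1].

**Theorem 1 (Kim–Kim–Kwon).** *For every $\epsilon>0$ there is $u_0\in\mathcal S_+$ with $2\pi<M(u_0)<2\pi+\epsilon$ such that the solution $u$ of (1) with $u(0)=u_0$ blows up at a finite time $T>0$. Moreover, there are $\ell>0$, $\gamma^*,x^*\in\mathbb R$ and $u^*\in L^2_+$ such that*

$$u(t)-e^{i\gamma^*}\mathcal R_{\ell(T-t)^2}(\cdot-x^*)\to u^*\quad\text{in }L^2_+\quad\text{as }t\uparrow T.\tag{2}$$

### Previous results

Gérard and Lenzmann [4] proved global existence in $H^1\cap L^2_+$ for $M\le2\pi$ and asked what happens for larger mass. Killip, Laurens and Vişan [9] found an explicit solution formula in the sense of Gérard [3]. Hogan and Kowalski [5] used it to obtain blow-up in finite *or infinite* time just above mass $2\pi$.

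The proof of Theorem 1 in [10] is the only one I know. It uses a gauge transform, conjugation identities and coercivity estimates for the linearized operator, six modulation parameters, a bootstrap, Brouwer's theorem, and a separate construction of chiral data.

By modulation analysis, Jeong and Kim [7] obtained the rates $(T-t)^{2k}$ for non-chiral solutions. Jeong, Kim, Kim and Kwon [6] showed that smooth single-bubble blow-up has one of these rates or a superpolynomial one.

Chen and Lenzmann [2] constructed blow-up for the periodic equation from the explicit formula. They announce there a companion paper, which I have not seen, on rational data on the line. Nonzero rational functions are not Schwartz, so such data do not directly give Theorem 1.

### What is new

Take $\psi_0\in\mathcal S_+$ with $\psi_0(0)\ne0$. Let $q$ be the local solution of (1) with $q(0)=x\psi_0$, and let $\psi$ solve the linear equation $\psi_t=i\psi_{xx}+2q\,\partial_x\Pi(\bar q\psi)$ with $\psi(0)=\psi_0$. Both are smooth across $t=0$. We check by direct computation that

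$$\boxed{\;u=q-2it\,\psi\,\frac{1+2t\,\Pi(q\bar\psi)}{x+4it^2\,\Pi(|\psi|^2)}\;}\tag{3}$$

is an exact solution of (1) in $\mathcal S_+$ for small $t\neq0$. The denominator has imaginary part $2t^2|\psi|^2$, so the second term is asymptotically a soliton of width $2|\psi_0(0)|^2t^2$.

Sections 2–4 contain the complete proof of Theorem 1. They use none of the ingredients of [10] listed above, no spectral theory, and no explicit formula in the sense of [3, 9]. Section 5 deduces a further result from (3).

**Theorem 2.** *Let $k\ge1$, and let $u^*\in\mathcal S_+$ have a zero of order exactly $2k-1$ at $x^*\in\mathbb R$. Put*

$$\ell=2\left|\frac{\partial_x^{2k-1}u^*(x^*)}{(2k-1)\,(k-1)!}\right|^2 .$$

*There are $T>0$, $\gamma^*\in\mathbb R$, a real function $X(t)=x^*+O((T-t)^2)$, and a solution $u\in C^\infty([0,T);\mathcal S_+)$ of (1) of mass $2\pi+M(u^*)$ which blows up at $T$ and satisfies*

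$$\big\|u(t)-e^{i\gamma^*}\mathcal R_{\ell(T-t)^{2k}}(\cdot-X(t))-u^*\big\|_{L^2}=O(T-t).$$

Such $u^*$ exist for every $k$ and with any positive mass: take multiples of $x^{2k-1}\psi_0$. Smooth chiral blow-up with $k\ge2$ was conjectured in [10, §1.4] and is recorded as missing in the introduction of [6], which also predicts the order of vanishing $2k-1$. We do not treat the separate codimension-one statement for non-chiral data, [10, Theorem 1.2].

### Sources of the ideas

The equation for $\psi$ is the time part of the Lax pair of [4], in the form used in [9]; see also [12]. Formula (3) is a case of the classical binary Darboux transformation [11], as Remark 6 explains. Identity (8) below expresses the conservation of a Galilean operator, which underlies the explicit formulas of [3, 9] and is used in [8]. Prescribing the regular part at the blow-up time and solving backwards is the viewpoint of Bourgain and Wang [1].

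## 2. The regular solution

We write $\|\cdot\|$ for the $L^2$ norm, $\Pi_-=1-\Pi$, and

$$H_\pm=\Big\{f\in\bigcap_kH^k(\mathbb R):\ \operatorname{supp}\hat f\subset\pm[0,\infty)\Big\}.$$

We use three standard facts.

**(F1)** $H_+$ and $H_-$ are algebras, are stable under $\partial_x$, and satisfy $H_+\cap H_-=\{0\}$. Conjugation exchanges them, and $\overline{\Pi f}=\Pi_-\bar f$.

**(F2)** For $f\in\mathcal S$ we have $x\partial_x\Pi f=\Pi(xf_x)$. Indeed, $\xi\mathbf 1_{\xi>0}\hat f(\xi)$ has no jump at $\xi=0$.

**(F3)** For $f\in\mathcal S$, the formula $\Pi f(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\hat f(\xi)\,d\xi$ defines a bounded continuous function on $\operatorname{Im}z\ge0$, holomorphic in the interior. If $f\ge0$, then $\operatorname{Re}\Pi f\ge0$, since $2\operatorname{Re}\Pi f$ is the Poisson extension of $f$. Conversely, a function that is continuous on $\operatorname{Im}z\geq0$, holomorphic in the interior and $O(1/(1+|z|))$ restricts to an element of $L^2_+$ (Paley–Wiener).

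We also use local well-posedness [4, Proposition 2.1]: *for data in $H^2\cap L^2_+$, equation (1) has a unique solution in $C([-\delta,\delta];H^2\cap L^2_+)$ for some $\delta>0$, and any higher Sobolev regularity of the data persists on the whole interval of existence.*

Given $q$, define

$$Pf=if_{xx}+2q\,\partial_x\Pi(\bar qf).\tag{4}$$

This operator is skew-symmetric in $L^2$ because $i\partial_x^2$ and $\partial_x\Pi$ are. Equation (1) for $q$ reads $q_t=Pq$.

**Lemma 3.** *For $\psi_0\in\mathcal S_+$ there are an interval $I=[-\delta,\delta]$ and $q,\psi\in C^\infty(I;\mathcal S_+)$ with*

$$q_t=Pq,\qquad \psi_t=P\psi,\qquad q(0)=x\psi_0,\qquad\psi(0)=\psi_0 .$$

*Proof.* Since $x\psi_0\in\mathcal S_+$, local well-posedness gives $I$ and $q\in C(I;H_+)$. The rest is the usual energy method.

*Existence of $\psi$.* The operator $P$ preserves $H_+$. By Leibniz's rule, $[\partial_x^k,P]$ is bounded from $H^k$ to $L^2$, uniformly on $I$. Let $\chi_N$ be the Fourier projection onto $[0,N]$, and solve the linear ODE
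$$\partial_t\psi_N=\chi_NP\psi_N,\qquad \psi_N(0)=\chi_N\psi_0$$
in $\chi_NL^2$. By skew-symmetry,

$$\Big|\frac d{dt}\|\partial_x^k\psi_N\|^2\Big|=2\big|\operatorname{Re}\langle[\partial_x^k,P]\psi_N,\partial_x^k\psi_N\rangle\big|\le C_k\|\psi_N\|_{H^k}^2 .$$

So $\psi_N$ is bounded in every $H^k$, uniformly in $N$ and $t$. Hence $\partial_t\psi_N=P\psi_N+O(1/N)$ in $L^2$, and skew-symmetry gives $\|\psi_N-\psi_{N'}\|=O(1/N+1/N')$. By interpolation, $\psi_N$ converges in every $C(I;H^k)$ to a solution $\psi$. The equations then give $q,\psi\in C^\infty(I;H_+)$.

*Decay.* The vector $F=(q,\psi)^{\mathsf T}$ solves

$$F_t=iF_{xx}+BF,\qquad B=2\begin{pmatrix}\partial_x\Pi(|q|^2)&0\\ \partial_x\Pi(\bar q\psi)&0\end{pmatrix},$$

and $B$ is bounded together with all its derivatives. Put $\langle x\rangle=(1+x^2)^{1/2}$. We show by induction on $p$ that $\sup_I\|\langle x\rangle^p\partial_x^jF\|<\infty$ for all $j$. The case $p=0$ is known.

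For $p\ge1$ and $\eta>0$, the bounded weight $w=\langle x\rangle^p/(1+\eta\langle x\rangle^p)$ satisfies $|w'|\le p\langle x\rangle^{p-1}$. Let $Y=\sum_{j\le k}\|w\partial_x^jF\|^2$. One integration by parts and the induction hypothesis give

$$|Y'|\le C\sum_{j\le k}\|w'\partial_x^{j+1}F\|^2+CY\le C'(1+Y),$$

with constants independent of $\eta$. Gronwall's inequality and the limit $\eta\to0$ complete the induction. Thus $F(t)$ is bounded in $\mathcal S$. It is continuous in $\mathcal S$ by interpolation, and then smooth by its equation. ∎

## 3. Adding a soliton

Let $q,\psi$ be as in Lemma 3. Put $V=2\partial_x\Pi(|q|^2)$ and

$$m=1+2t\,\Pi(q\bar\psi),\qquad n=1-2t\,\Pi(\bar q\psi),\qquad \tau=x+4it^2\,\Pi(|\psi|^2).\tag{5}$$

The functions $V$, $m-1$, $n-1$ and $\tau-x$ belong to $C^\infty(I;H_+)$. By (F1),

$$2t\,\bar q\psi=\bar m-n,\qquad \tau-\bar\tau=4it^2|\psi|^2,\qquad V+\bar V=2(|q|^2)_x .\tag{6}$$

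For $t\ne0$ the equations of Lemma 3 read

$$q_t-iq_{xx}=Vq,\qquad \psi_t-i\psi_{xx}=-\frac{q\,n_x}{t}.\tag{7}$$

We use the vector field $Z=\partial_t+\dfrac xt\,\partial_x$.

**Lemma 4.** *For $t\in I\setminus\{0\}$,*

$$x\psi+2it\psi_x=qn,\tag{8}$$

$$Zm=im_{xx}+Vm,\qquad Zn=-in_{xx}-Vn,\tag{9}$$

$$\tau_x=mn,\qquad Z\tau=\frac\tau t+i(m_xn-mn_x).\tag{10}$$

*Proof.* Let $r=x\psi+2it\psi_x-qn$ and $v=2t\bar q\psi=\bar m-n$. Both belong to $C^\infty(I;\mathcal S)$, and $r(0)=0$. From (7),

$$v_t+iv_{xx}=\frac vt+4it(\bar q\psi_x)_x+\bar Vv-2|q|^2n_x .$$

Add $xv_x/t$ to both sides and note that $(xv)_x/t=2(x\bar q\psi)_x$. Using (6), we get

$$Zv+iv_{xx}=2\big(\bar q(r+qn)\big)_x+\bar Vv-2|q|^2n_x=2(\bar qr)_x+Vn+\bar V\bar m .$$

Here $Vn\in H_+$ and $\bar V\bar m\in H_-$, while $\Pi v=1-n$ and $\Pi_-v=\bar m-1$. By (F2), both projections commute with $Z$ on $v$. Applying them gives

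$$Zn+in_{xx}+Vn=-2\partial_x\Pi(\bar qr),\qquad Z\bar m+i\bar m_{xx}-\bar V\bar m=2\partial_x\Pi_-(\bar qr).\tag{11}$$

The operator $x+2it\partial_x$ commutes with $\partial_t-i\partial_x^2$. So (7) and (11) yield

$$\begin{aligned}r_t-ir_{xx}&=-\frac1t(x+2it\partial_x)(qn_x)-Vqn-q(n_t-in_{xx})+2iq_xn_x\\&=-q\,(Zn+in_{xx}+Vn)=2q\,\partial_x\Pi(\bar qr).\end{aligned}$$

Thus $r_t=Pr$. By skew-symmetry $\|r(t)\|$ is constant, so $r=0$. This is (8), and (11) becomes (9).

Next multiply (8) by $2t\bar\psi$ and use $2tq\bar\psi=m-\bar n$:

$$2tx|\psi|^2+4it^2\psi_x\bar\psi=mn-|n|^2 .$$

Taking imaginary parts gives $\operatorname{Im}(mn)=2t^2(|\psi|^2)_x=\operatorname{Im}\tau_x$. So $\tau_x-mn$ is real. It also lies in $H_+$, so it vanishes by (F1).

Finally let $G=Z\tau-\tau/t-i(m_xn-mn_x)$. Since $\partial_x(Z-1/t)=Z\partial_x$, equations (9) give

$$G_x=Z(mn)-i(m_{xx}n-mn_{xx})=0 .$$

Also $G(t)\in L^2$, by $(Z-1/t)x=0$ and (F2). Hence $G=0$. ∎

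**Proposition 5.** *Let $J\subset I\setminus\{0\}$ be an interval such that $\tau$ has no zero on $J\times\mathbb R$. Then the function (3), namely*

$$u=q-i\psi h\qquad\text{with}\qquad h=\frac{2tm}{\tau},$$

*belongs to $C^\infty(J;\mathcal S_+)$, solves (1), and has mass $2\pi+M(x\psi_0)$.*

*Proof.* *Chirality.* By (F3), $\tau(t,\cdot)$ extends to $\operatorname{Im}z\ge0$ with $\tau-z$ bounded and $\operatorname{Im}\tau\ge\operatorname{Im}z$. So it has no zero in the open half-plane, and by hypothesis none on the real line. Therefore $1/\tau=O(1/(1+|z|))$, and $1/\tau\in L^2_+$ by (F3). On the real line all derivatives of $1/\tau$ in $(t,x)$ are $O(\langle x\rangle^{-1})$, locally uniformly in $t\in J$. It follows from (F1) that $u\in C^\infty(J;\mathcal S_+)$ and that

$$\rho:=\frac{\tau_x}\tau=\frac{mn}{\tau}\in H_+ .$$

Note also that $nh=2t\rho$.

*The potential and the mass.* By (6),

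$$\begin{aligned}|\tau|^2\big(|u|^2-|q|^2\big)&=4t^2|\psi|^2|m|^2-i(2t\bar q\psi)\,m\bar\tau+i(2tq\bar\psi)\,\bar m\tau\\&=-i(\tau-\bar\tau)|m|^2-i(\bar m-n)m\bar\tau+i(m-\bar n)\bar m\tau\\&=imn\bar\tau-i\bar m\bar n\tau .\end{aligned}$$

Thus $|u|^2=|q|^2+i\rho-i\bar\rho$. Since $\rho\in H_+$, we obtain

$$W:=2\partial_x\Pi(|u|^2)=V+2i\rho_x .\tag{12}$$

The same identity says that $|u|^2-|q|^2=-2\partial_x\arg\tau$. Because $\operatorname{Im}\tau\ge0$ and $\tau=x+O(1)$, the continuous function $\arg\tau\in[0,\pi]$ tends to $\pi$ at $-\infty$ and to $0$ at $+\infty$. So $M(u)=M(q)+2\pi$. Moreover $M(q)=M(x\psi_0)$, since $P$ is skew-symmetric.

*The equation.* Apply $Z-i\partial_x^2$ to $\tau h=2tm$. By (9),

$$\tau(Zh-ih_{xx})+h(Z\tau-i\tau_{xx})-2i\tau_xh_x=\frac{\tau h}t+V\tau h .$$

By (10), $Z\tau-i\tau_{xx}=\tau/t-2imn_x$ and $\tau_x=mn$. Therefore

$$Zh-ih_{xx}=Vh+\frac{2im}{\tau}(nh)_x=(V+2i\rho_x)h=Wh .$$

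Combining this with (7) and (8) gives

$$\begin{aligned}(\partial_t-i\partial_x^2)(\psi h)&=W\psi h-\frac{qn_x}{t}h-\frac{x\psi+2it\psi_x}{t}h_x\\&=W\psi h-\frac qt(nh)_x=W\psi h-2q\rho_x .\end{aligned}$$

Hence $u_t-iu_{xx}=Vq-iW\psi h+2iq\rho_x=Wu$. By (12), this is equation (1). ∎

**Remark 6 (origin of the formula; not used below).** Let $e=|t|^{-1/2}\exp(ix^2/4t)$. By (9), $\varphi=em$ solves $f_t=if_{xx}+Vf$, as $q$ does, and $\tilde\varphi=n/(te)$ solves the transposed equation. By (8) and (10), $2i\psi/e$ and $\tau/t$ are primitives of $q\tilde\varphi$ and $\varphi\tilde\varphi$. So (3) is the binary Darboux transform
$$u=q-\varphi\,\frac{\int^xq\tilde\varphi}{\int^x\varphi\tilde\varphi}$$
for the linear Schrödinger equation [11]. The point specific to (1) is (12): for this choice of $\varphi$ and $\tilde\varphi$, the transformed potential is the one generated by $u$ itself.

## 4. Proof of Theorem 1

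Choose $\psi_0\ne0$ with $0\le\hat\psi_0\in C_c^\infty((0,\infty))$, and multiply it by a small positive constant so that $0<M(x\psi_0)<\epsilon$. Then $a:=\psi_0(0)>0$. Since $\hat\psi_0$ is real, $|\psi_0|^2$ is even, and so is its Fourier transform. Hence

$$\Pi(|\psi_0|^2)(0)=\tfrac12|\psi_0(0)|^2=\tfrac12a^2 .\tag{13}$$

Take $q,\psi$ from Lemma 3. For $t<0$ put $\lambda=2a^2t^2$ and

$$g_t(y)=\frac{\tau(t,\lambda y)}{\lambda}=y+\frac{2i}{a^2}\,\Pi(|\psi|^2)(t,\lambda y).$$

The function $\Pi(|\psi|^2)$ is bounded and continuous on $I\times\mathbb R$. So $g_t(y)-(y+i)$ is uniformly bounded, and by (13) it tends to $0$ locally uniformly in $y$ as $t\uparrow0$. Using the first fact for large $|y|$ and the second for the remaining $y$, we find $T\in(0,\delta]$ with

$$|g_t(y)|\ge\tfrac12|y+i|\qquad\text{for }y\in\mathbb R,\ -T\le t<0 .\tag{14}$$

Proposition 5 therefore applies on $J=[-T,0)$. It gives a solution $u\in C^\infty([-T,0);\mathcal S_+)$ of (1) with $2\pi<M(u)<2\pi+\epsilon$.

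Since $\sqrt\lambda=-\sqrt2\,at$ and $m(0,\cdot)=1$, for every $y\in\mathbb R$ we have

$$\sqrt\lambda\,(u-q)(t,\lambda y)=\frac{i\sqrt2}{a}\,\frac{(\psi m)(t,\lambda y)}{g_t(y)}\longrightarrow\frac{i\sqrt2}{y+i}=i\mathcal R(y)\qquad\text{as }t\uparrow0 .$$

The product $\psi m$ is bounded. By (14) and dominated convergence, the limit also holds in $L^2(dy)$. Undoing the scaling and using $q(t)\to x\psi_0$, we obtain

$$u(t)-i\,\mathcal R_{2a^2t^2}\to x\psi_0\quad\text{in }L^2_+\quad\text{as }t\uparrow0 .\tag{15}$$

In particular $\sqrt\lambda\,u(t,\lambda\,\cdot)\rightharpoonup i\mathcal R$ weakly in $L^2$. Lower semicontinuity gives $\liminf_{t\uparrow0}\lambda\|u_x(t)\|\ge\|\mathcal R'\|>0$. So $\|u_x(t)\|\to\infty$, and $u$ blows up at $t=0$.

Now put $u_0=u(-T)\in\mathcal S_+$. By uniqueness, the solution with data $u_0$ is $t\mapsto u(t-T)$. It blows up at time $T$, and (15) is (2) with

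$$\ell=2a^2,\qquad\gamma^*=\pi/2,\qquad x^*=0,\qquad u^*=x\psi_0 .\qquad∎$$

## 5. Proof of Theorem 2

By translation we may assume $x^*=0$. We again place the blow-up at $t=0$ and work with small $t<0$.

The function $\psi_0=u^*/x$ is Schwartz. Its Fourier transform has zero derivative on $(-\infty,0)$, hence vanishes there, so $\psi_0\in\mathcal S_+$. Take $q,\psi$ from Lemma 3. Then $q(0)=u^*$, and $\psi_0$ has a zero of order exactly $2k-2$ at $0$ (no zero if $k=1$). Put

$$c=\frac{i^{k-1}\psi_0^{(2k-2)}(0)}{(k-1)!}\neq0,\qquad\text{so that}\qquad\ell=2|c|^2 .$$

**Step 1: $\psi$ near the origin.** We claim that, for any fixed $C$,

$$\psi(t,x)=c\,t^{k-1}+O(|t|^k)\qquad\text{for }|x|\le Ct^2 .\tag{16}$$

From $q_t=iq_{xx}+Vq$ and induction on $j$, we get $\partial_t^j\partial_x^lq(0,0)=0$ whenever $2j+l\le2k-2$. Since $\psi_t-i\psi_{xx}$ is $q$ times a smooth function, a second induction gives

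$$\partial_t^j\partial_x^l\psi(0,0)=i^j\psi_0^{(2j+l)}(0)\qquad\text{for }2j+l\le2k-2 .$$

For $|x|\le Ct^2$, a Taylor monomial $t^jx^l$ is $O(|t|^k)$ unless $j+2l\le k-1$. In that case $2j+l\le 2k-2-3l$, so its coefficient vanishes unless $l=0$ and $j=k-1$. That coefficient is $c$, which proves (16).

**Step 2: the denominator.** By (5), $\tau=x+O(t^2)$ and $\tau_x=1+O(t^2)$ uniformly in $x$. So for small $t$ the function $\operatorname{Re}\tau(t,\cdot)$ has a unique zero $X=X(t)=O(t^2)$. Put $b=\psi(t,X)$ and $\lambda=2t^2|b|^2$. By (6) and (16),

$$\tau(t,X)=i\lambda,\qquad b=c\,t^{k-1}(1+O(t)),\qquad\lambda=\ell\,t^{2k}(1+O(t))>0 .$$

Integrating $\tau_x$ from $X$ gives, uniformly in $x$,

$$\tau(t,x)=i\lambda+(x-X)(1+O(t^2))=(x-X+i\lambda)(1+O(t^2)).$$

Thus $\tau$ has no real zero for $t$ in some interval $[-T,0)$. Proposition 5 gives a solution $u\in C^\infty([-T,0);\mathcal S_+)$ of mass $2\pi+M(u^*)$.

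**Step 3: asymptotics.** Since $m=1+O(t)$ uniformly in $x$,

$$u-q=(1+O(t))\left[\frac{-2it\,b}{x-X+i\lambda}-2it\,\frac{\psi-b}{x-X+i\lambda}\right].$$

The second term in the bracket is $O(|t|)$ in $L^2$, because $|\psi-b|\le C\min(1,|x-X|)$. For $t<0$ the first term is exactly $(ib/|b|)\,\mathcal R_\lambda(x-X)$.

We have $ib/|b|=e^{i\gamma^*}+O(t)$, where $e^{i\gamma^*}=i(-1)^{k-1}c/|c|$. Replacing $\lambda$ by $\ell t^{2k}$ changes $\mathcal R_\lambda$ by $O(|t|)$ in $L^2$, because $\|\mathcal R_s-\mathcal R\|=O(|s-1|)$ near $s=1$. Finally $\|q(t)-u^*\|=O(|t|)$. Altogether,

$$\big\|u(t)-e^{i\gamma^*}\mathcal R_{\ell t^{2k}}(\cdot-X(t))-u^*\big\|=O(|t|).$$

As in Section 4, this forces $\|u_x(t)\|\to\infty$. A time translation by $T$ finishes the proof. ∎

**Remark 7.** For $k=1$, (5) gives $X(t)=4t^2\operatorname{Im}\Pi(|\psi_0|^2)(0)+O(|t|^3)$. In general this displacement is comparable to the width of the soliton. The symmetry behind (13) removes it, which is why Section 4 yields the fixed centre required in (2).
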